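# Repeated quantum non-demolition measurements: exact collapse after finitely many probes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which measurements can be performed exactly with finitely many non-demolition probes. The probes may be noisy, and the apparatus may store them, read them jointly and use quantum feedback. We give a necessary and sufficient condition, checkable by linear algebra, for the apparatus to end in prescribed states conditionally on the pointer states. In particular, we find all families of sets of pointer states onto which the system can be made to collapse with certainty. This extends the Duan–Feng–Ying criterion for perfect discrimination of two channels to every zero-error decision problem on a finite family of channels. It also decides when finitely many copies of one family of mixed states can be converted exactly into another family. For probes with a fixed preparation, we bound the number needed for collapse independently of their dimension.

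## 1 Introduction

A repeated quantum non-demolition (QND) measurement reads a system through a stream of probes, none of which disturbs the states of a preferred basis, the pointer states. The photon counting experiment [3] is the standard example. Bauer, Benoist and Bernard [1], continuing [2], proved that the conditional distribution $Q_n(\alpha)$ of the pointer state collapses as the number $n$ of probes grows. The weights of the rejected pointer states decay exponentially. In general they do not vanish at finite $n$, so a projective measurement is recovered only from infinitely many probes.

We ask when this limit is unavoidable, if the apparatus may do anything quantum mechanics allows with the probes. Which measurements does a given system–probe interaction realize exactly, in a bounded number of steps?

The answer is simplest when all probes are prepared in the same way. Let $V_\alpha$ be the support of the outgoing probe state when the pointer state is $\alpha$, and put $V_S=\bigcap_{\alpha\in S}V_\alpha$. Let $\mathcal F$ be a family of sets of pointer states. We shall prove that finitely many probes can force the support of $Q_n$ into a member of $\mathcal F$, with certainty, if and only if
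$$
V_S\not\perp V_T\quad\Longrightarrow\quad S\cup T\ \text{is contained in a member of }\mathcal F .
$$
Thus every obstruction is witnessed by two non-orthogonal vectors of a single probe. With feedback, a similar condition holds for spaces of Kraus operators. Adding two evident consistency conditions, we obtain all families of outcome probabilities, and all families of final states of the apparatus, that can be realized exactly.

Several special cases are known. Acín [4] showed that two distinct unitary channels can be distinguished perfectly with finitely many uses. Duan, Feng and Ying [5] found the criterion for two arbitrary channels. Theirs is the closest result to ours, and Section 5 adapts their two-stage strategy. Pairwise discrimination does not decide more general tasks, however: one can sometimes rule out a state with certainty although no two states can be told apart [6]. This underlies the theorem of Pusey, Barrett and Rudolph [7]. State exclusion has been studied through semidefinite programs [8], error exponents [9] and, for pure states, Gram matrices [10]. Exact conversion of one family of states into another goes back to Alberti and Uhlmann [11], and is governed by Gram matrices when the input states are pure [12]. To our knowledge, no general many-copy criterion was known for mixed states or for channels.

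The proof combines two imperfect constructions. One is an exact measurement with some negative weights. The other is a true measurement which never errs but occasionally gives no answer. An operator identity on two batches of probes merges them into a true measurement which always answers and never errs. This identity is an operator analogue of the "Basic Lemma" of Kuhlmann, Marshall, Schwartz and Scheiderer in real algebra [13, Chapter 9].

Section 2 describes the model, states the results and treats a toy model. Section 3 proves necessity. Sufficiency is proved in Section 4 for fixed probes and in Section 5 with feedback, and Section 6 passes from supports to exact states. Section 7 deals with continuous families of probe states and with the diffusive limit. Two complements are left to the appendices.

## 2 QND measurements with a quantum apparatus

All Hilbert spaces are finite dimensional.

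### 2.1 Protocols and Bayes' law

The pointer states $|\alpha\rangle$ are indexed by a set $\mathcal S$ with $M\ge2$ elements. A probe interacts with the system through
$$
\sum_\alpha|\alpha\rangle\langle\alpha|\otimes U(\alpha),
$$
where $U(\alpha):\mathcal H_{\rm in}\to\mathcal H\otimes\mathcal H_{\rm env}$ is an isometry. The factor $\mathcal H_{\rm env}$ is lost, which accounts for noise. Given $\alpha$, the probe undergoes the channel
$$
\Phi_\alpha(\rho)=\mathrm{Tr}_{\rm env}\,U(\alpha)\rho\,U(\alpha)^\dagger .
$$
Every finite family of channels with common input and output spaces arises in this way.

A *protocol* uses a fixed finite number $n$ of probes and a quantum memory. It starts from any state of the memory and the first probe. After each interaction, it applies any channel from the memory and the outgoing probe to the memory and the next probe. A last channel produces a state on a space $\mathcal G$, the *meter*. The protocol *realizes* the family $(\sigma_\alpha)$ if the meter ends in $\sigma_\alpha$ whenever the pointer state is $\alpha$.

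Reading the meter in a basis $|x\rangle$ gives $p(x|\alpha)=\langle x|\sigma_\alpha|x\rangle$. The initial pointer state distribution $q_0$ is then updated to
$$
Q_n(\alpha)=\frac{q_0(\alpha)p(x|\alpha)}{\sum_\beta q_0(\beta)p(x|\beta)}. \tag{1}
$$

We speak of *fixed probes* when $\mathcal H_{\rm in}=\mathbb C$. Then $\Phi_\alpha$ is a state $\rho_\alpha$, and a protocol is a channel applied to $\rho_\alpha^{\otimes n}$.

### 2.2 Linked sets of pointer states

For any family of subspaces $(Y_\alpha)$ we write $Y_S=\bigcap_{\alpha\in S}Y_\alpha$. By convention $Y_\emptyset$ is the ambient space.

Let $K_\alpha$ be the linear span of the Kraus operators of $\Phi_\alpha$. For a subspace $D\subset\mathcal H_{\rm in}$, let $K_\alpha|_D$ consist of the restrictions to $D$ of the elements of $K_\alpha$. We call a non-empty set $S\subset\mathcal S$ *persistent* if
$$
K_S(D):=\bigcap_{\alpha\in S}K_\alpha|_D\neq0\qquad\text{for every subspace }D\ne0 .
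$$
We call two non-empty sets $S,T$, possibly equal, *linked* if
$$
S\cup T\ \text{is persistent},\qquad\text{or}\qquad \mathbb I\in\mathrm{span}\{k^\dagger k':k\in K_S,\ k'\in K_T\}. \tag{2}
$$
Appendix A shows that persistence is decided by linear algebra. For fixed probes, $K_\alpha$ is the support $V_\alpha$ of $\rho_\alpha$, and $S,T$ are linked exactly when $V_S\not\perp V_T$.

**Theorem 1.** *Let $(\sigma_\alpha)$ be states on $\mathcal G$, with supports $W_\alpha$. Some protocol realizes $(\sigma_\alpha)$ if and only if:*

- *(A) $\sigma_\alpha=\sigma_\beta$ whenever $\Phi_\alpha=\Phi_\beta$;*
- *(B) $W_\alpha\subset W_\beta$ whenever $K_\alpha\subset K_\beta$;*
- *(C) $W_S\not\perp W_T$ whenever $S$ and $T$ are linked.*

The main step concerns supports only.

**Theorem 2.** *Let $(W_\alpha)$ be non-zero subspaces of $\mathcal G$. Some protocol realizes a family with $\mathrm{supp}\,\sigma_\alpha\subset W_\alpha$ for all $\alpha$ if and only if (C) holds.*

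Let $\mathcal F$ be a family of subsets covering $\mathcal S$. A protocol achieves *exact collapse onto $\mathcal F$* if its outcomes are sets $x\in\mathcal F$ and $p(x|\alpha)=0$ for $\alpha\notin x$. By (1), the conditional state of the system is then supported on the span of the $|\alpha\rangle$ with $\alpha\in x$, whatever the initial state.

**Corollary.** *Exact collapse onto $\mathcal F$ is possible if and only if, for all linked $S,T$, some member of $\mathcal F$ contains $S\cup T$.*

This is Theorem 2 with $W_\alpha=\mathrm{span}\{|x\rangle:\alpha\in x\}$.

Any zero-error decision problem has this form: associate to each answer the set of pointer states for which it is correct. Taking singletons and $M=2$ gives the theorem of [5]. Taking complements of singletons shows that one can exclude some pointer state with certainty if and only if no linked pair covers $\mathcal S$.

### 2.3 A toy model

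As in [1, 3], let $p=0,\dots,M-1$ be a photon number, with $M\geq3$. The probe is a two-level atom undergoing $\mathrm{diag}(1,e^{i\theta p})$, where $0<(M-1)\theta<\pi$.

Suppose first that the atoms are noiseless and prepared in $|+\rangle$. The outgoing Bloch vectors lie in an open half space. An effect annihilating one of the outgoing states is a multiple of the antipodal projector, and such effects cannot sum to $\mathbb I$. Every measurement of one atom therefore has an outcome compatible with all photon numbers. Reading the atoms one at a time can never guarantee that even one $Q_n(p)$ vanishes. Yet the linked pairs are just the pairs of singletons. A joint reading of finitely many atoms thus always leaves at most two photon numbers, and two cannot be improved to one.

Now allow feedback, and let each atom relax after the interaction, with Kraus operators
$$
A_0=|g\rangle\langle g|+s|e\rangle\langle e|,\qquad A_1=\sqrt{1-s^2}\,|g\rangle\langle e|,\qquad 0<s<1 .
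$$

If $|g\rangle=|0\rangle$, every $K_p$ contains $|0\rangle\langle1|$, and all the $K_p$ agree on the kernel $\mathbb C|0\rangle$ of this operator. Hence $\mathcal S$ is persistent, and no protocol is certain to exclude a photon number.

If $|g\rangle=|+\rangle$, the span of $A_0,A_1$ consists of the matrices $\left(\begin{smallmatrix}a&b\\0&sa\end{smallmatrix}\right)$ in the basis $g,e$. Multiply such a matrix on the right by $\left(\begin{smallmatrix}\cos\phi&-i\sin\phi\\-i\sin\phi&\cos\phi\end{smallmatrix}\right)$, with $\sin\phi\neq0$. The result has the same form only if $a=b=0$, so $K_p\cap K_{p'}=0$ for $p\ne p'$. Moreover, the $A_i^\dagger A_j$ span all $2\times2$ matrices. The linked pairs are again the pairs of singletons. No protocol distinguishes any two photon numbers perfectly, but exact collapse onto two photon numbers survives the noise.

## 3 Obstructions to exact collapse

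We first prove that the conditions of Theorems 1 and 2 are necessary. Condition (A) is clear.

After enlarging the memory, we may assume that the initial state is pure and that all operations of the apparatus are isometries. Let $E_\alpha$ be the support, given $\alpha$, of the state held by the apparatus. An isometry $J$ maps $E_\alpha$ to $JE_\alpha$. An interaction maps it to
$$
\mathrm{span}\{(k\otimes\mathbb I)\varphi:\ k\in K_\alpha,\ \varphi\in E_\alpha\}.
$$
By induction, $K_\alpha\subset K_\beta$ implies $E_\alpha\subset E_\beta$ at all times. This gives (B).

Let $S,T$ be linked. We claim that $E_S\not\perp E_T$ at all times. This holds initially and is preserved by isometries, so only interactions need attention.

Suppose that $S\cup T$ is persistent. We show that $E_{S\cup T}$ stays non-zero. Take $\varphi\ne0$ in it, and let $D$ be the support of the marginal of $\varphi$ on the incoming probe. Choose $a\neq0$ in $K_{S\cup T}(D)$. The vector $(a\otimes\mathbb I)\varphi$ is non-zero, because the marginal has full rank on $D$. It belongs to the new $E_\alpha$ for every $\alpha\in S\cup T$.

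Suppose instead that $\mathbb I=\sum_ik_i^\dagger k_i'$ with $k_i\in K_S$ and $k_i'\in K_T$. Take $\varphi\in E_S$ and $\varphi'\in E_T$ with $\langle\varphi|\varphi'\rangle\ne0$. For some $i$, the vectors $(k_i\otimes\mathbb I)\varphi$ and $(k_i'\otimes\mathbb I)\varphi'$ are not orthogonal. They belong to the new $E_S$ and $E_T$.

At the end $E_\alpha\subset W_\alpha\otimes\mathcal R$, where $\mathcal R$ is the discarded memory. Hence $E_S\subset W_S\otimes\mathcal R$ and $E_T\subset W_T\otimes\mathcal R$, and (C) follows.

## 4 Exact collapse with fixed probes

In this section we prove the sufficiency part of Theorem 2 for fixed probes, with an explicit number of probes. Condition (C) reads
$$
W_S\perp W_T\quad\Longrightarrow\quad V_S\perp V_T. \tag{3}
$$
Taking $S=T$ shows that $W_S=0$ implies $V_S=0$. Consequently (3) also holds when $S$ or $T$ is empty.

Let $P_\alpha$ and $P_S$ be the orthogonal projectors onto $V_\alpha$ and $V_S$. For $S\neq\emptyset$, the operator
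$$
\Delta_S=\frac1{|S|}\sum_{\alpha\in S}(\mathbb I-P_\alpha)
$$
has kernel $V_S$. Let $\gamma\in(0,1]$ be a lower bound for the non-zero eigenvalues of all the $\Delta_S$. Let $c\in(0,1]$ be such that, whenever $W_S\not\perp W_T$, there are unit vectors $u\in W_S$ and $v\in W_T$ with $\langle u|v\rangle\ge c$.

**Theorem 3.** *Assume (3), and put*
$$
n=2M+L,\qquad L=\Big\lceil\frac{8M\ln(2/\gamma)+2\ln(1/c)}{\gamma}\Big\rceil .
$$
*There is a channel which, for every $\alpha$, maps all states supported in $V_\alpha^{\otimes n}$ to states supported in $W_\alpha$.*

For collapse onto a family $\mathcal F$ one can take $c=1$. The dependence on $\gamma$ is optimal up to the logarithm. When (3) fails, the error decays at best exponentially in $n$. Both facts are proved in Appendix B.

### 4.1 Preparation

Call a linear map $F:\mathcal H^{\otimes n}\to\mathcal G\otimes\mathcal R$ *admissible* if $FV_\alpha^{\otimes n}\subset W_\alpha\otimes\mathcal R$ for all $\alpha$. The auxiliary space $\mathcal R$ is arbitrary. Put
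$$
\mathcal C_n=\{F^\dagger F:\ F\text{ admissible}\}.
$$
Direct sums of auxiliary spaces show that $\mathcal C_n$ is a convex cone. If $F$ is admissible and $B\ge0$ acts on $\mathcal H^{\otimes m}$, then $F\otimes\sqrt B$ and $\sqrt B\otimes F$ are admissible, after reordering the output factors. Thus
$$
A\in\mathcal C_n,\ B\ge0\quad\Longrightarrow\quad A\otimes B,\ B\otimes A\in\mathcal C_{n+m}. \tag{4}
$$
We have to prove that $\mathbb I\in\mathcal C_n$. The corresponding $F$ is then an isometry, and discarding $\mathcal R$ gives the channel.

### 4.2 A measurement with negative weights

We construct an operator $Z$ on $2M$ probes such that
$$
Z\in\mathcal C_{2M},\qquad \mathbb I+Z\in\mathcal C_{2M},\qquad \|Z\|\le b:=c^{-1}(2/\gamma)^{2M}. \tag{5}
$$

Let $R_S$ be the pseudo-inverse of $\Delta_S$. Then $\Delta_SR_S=R_S\Delta_S=\mathbb I-P_S$ and $\|R_S\|\le1/\gamma$. If $W_S\perp W_T$, condition (3) gives $P_SP_T=0$. Therefore $\mathbb I=(\mathbb I-P_S)+P_S(\mathbb I-P_T)$, that is,
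$$
\mathbb I=\sum_{\alpha\in S}\Big(\frac{\mathbb I-P_\alpha}{|S|}\Big)^{\dagger}R_S+\sum_{\beta\in T}(R_TP_S)^\dagger\,\frac{\mathbb I-P_\beta}{|T|}. \tag{6}
$$
Empty sums are zero. Each term has the form $A^\dagger B$. In the first sum $A$ annihilates $V_\alpha$, and in the second $B$ annihilates $V_\beta$. The products $\|A\|\|B\|$ add up to at most $2/\gamma$.

We now build, by induction on $t$, a finite decomposition
$$
\mathbb I=\sum_\ell A_\ell^\dagger B_\ell\quad\text{on }\mathcal H^{\otimes t},\qquad \sum_\ell\|A_\ell\|\|B_\ell\|\le(2/\gamma)^t. \tag{7}
$$
Each term carries two sets $S_\ell,T_\ell$. The operator $A_\ell$ annihilates $V_\alpha^{\otimes t}$ for $\alpha\notin S_\ell$, and $B_\ell$ annihilates $V_\beta^{\otimes t}$ for $\beta\notin T_\ell$.

For $t=0$ there is one term, with $A=B=1$ and $S=T=\mathcal S$. Call a term *settled* if $W_{S_\ell}\not\perp W_{T_\ell}$. To add a probe, tensor each settled term with the identity, and each unsettled term with the decomposition (6) for $(S_\ell,T_\ell)$. In every term produced by (6), delete the index $\alpha$ from $S_\ell$, or the index $\beta$ from $T_\ell$, according to the sum it comes from. This preserves the stated properties.

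An unsettled term at step $t$ has $|S_\ell|+|T_\ell|=2M-t$. Since $W_\emptyset=\mathcal G$, all terms are settled at $t=2M$.

Drop the zero terms and rescale the others so that $\|A_\ell\|=\|B_\ell\|$. Choose unit vectors $u_\ell\in W_{S_\ell}$ and $v_\ell\in W_{T_\ell}$ with $c_\ell:=\langle u_\ell|v_\ell\rangle\ge c$, and set
$$
F_\ell^\pm\varphi=\frac{u_\ell\otimes A_\ell\varphi\ \pm\ v_\ell\otimes B_\ell\varphi}{2\sqrt{c_\ell}} .
$$
These maps are admissible. Indeed, let $\varphi\in V_\alpha^{\otimes 2M}$. Either $\alpha\in S_\ell$ and $u_\ell\in W_\alpha$, or $A_\ell\varphi=0$. The same holds for the second summand. Furthermore,
$$
(F_\ell^+)^\dagger F_\ell^+-(F_\ell^-)^\dagger F_\ell^-=\tfrac12(A_\ell^\dagger B_\ell+B_\ell^\dagger A_\ell),\qquad \|F_\ell^-\|^2\le\frac{\|A_\ell\|\|B_\ell\|}{c}.
$$
Summing and using (7), we obtain (5) with $Z=\sum_\ell(F_\ell^-)^\dagger F_\ell^-$.

### 4.3 A measurement which rarely fails

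We next construct operators $N,E$ on $L$ probes such that
$$
N\in\mathcal C_L,\qquad N+E=\mathbb I,\qquad 0\le E\le N/b. \tag{8}
$$

Start from $S=\mathcal S$. As long as $W_S=0$, choose $\alpha$ uniformly in $S$ and measure $P_\alpha$ on the next probe. If the outcome is $\mathbb I-P_\alpha$, delete $\alpha$ from $S$. As soon as $W_S\ne0$, stop and prepare a unit vector of $W_S$. Declare failure if this has not happened within $L$ probes.

Let $N$ and $E$ be the effects of success and failure. On inputs in $V_\alpha^{\otimes L}$ the index $\alpha$ is never deleted. The Kraus operator of each successful history is therefore admissible, and $N\in\mathcal C_L$.

While the procedure runs we have $V_S=0$, hence $\Delta_S\ge\gamma\,\mathbb I$. So for every input state, entangled or not, each step deletes an index with conditional probability at least $\gamma$. At each step, the expectation of $2^{|S|}\mathbf 1_{\{W_S=0\}}$ is then multiplied by at most $1-\gamma/2$. Since the input is arbitrary,
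$$
\|E\|\le2^Me^{-\gamma L/2}\le 2^M c\,(\gamma/2)^{4M}\le\frac1{2b}\le\frac1{1+b}.
$$
Thus $N\ge\frac b{1+b}\mathbb I\ge bE$, which proves (8).

### 4.4 Removing the negative weights

On $2M+L$ probes we have the identity
$$
\mathbb I\otimes\mathbb I=(\mathbb I+Z)\otimes E\;+\;\Big(\mathbb I-\frac Zb\Big)\otimes N\;+\;Z\otimes\Big(\frac Nb-E\Big). \tag{9}
$$
Indeed, the terms containing $Z$ cancel, and $E+N=\mathbb I$.

By (5) and (8), all six factors in (9) are positive. In each product one factor belongs to the admissible cone: $\mathbb I+Z$ in the first, $N$ in the second and $Z$ in the third. By (4), $\mathbb I\in\mathcal C_{2M+L}$. This proves Theorem 3.

## 5 Quantum feedback

We reduce the general case to that of fixed probes. The idea is to treat the whole output of a preliminary protocol as a single probe. We shall construct a protocol whose output supports satisfy
$$
V_S\perp V_T\qquad\text{whenever the non-empty sets }S,T\text{ are not linked}. \tag{10}
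$$
Then (C) implies (3), and Theorem 3, applied to independent runs of this protocol, completes the proof of Theorem 2.

If two protocols with output supports $V_\alpha$ and $V_\alpha'$ are run independently, the joint supports satisfy
$$
\bigcap_{\alpha\in S}(V_\alpha\otimes V'_\alpha)=V_S\otimes V'_S. \tag{11}
$$
It is therefore enough to achieve (10) for one unlinked pair $S,T$, which we now fix. As in [5], we first make the overlap small and then cancel it with one more probe. Here we must also make sure that the last step does not enlarge the intersections of the supports.

### 5.1 Reducing the overlap

Since $S\cup T$ is not persistent, there is $D\ne0$ with $K_{S\cup T}(D)=0$. Send a probe which is maximally entangled on $D$ with the memory. Vectorization identifies the output support $V_\alpha'$ with $K_\alpha|_D$, so $V'_S\cap V'_T=0$. The product of the orthogonal projectors onto $V_S'$ and $V_T'$ therefore has norm $q<1$.

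Repeat this $m$ times. The outputs live in a space $\mathcal X$ and have supports $Y_\alpha=(V_\alpha')^{\otimes m}$. By (11), the product of the projectors onto $Y_S$ and $Y_T$ has norm $q^m$.

Let $\Pi_S$ and $\Pi_T$ be the oblique projections onto $Y_S$ and $Y_T$ associated with the direct sum $\mathcal X=Y_S\oplus Y_T\oplus(Y_S+Y_T)^\perp$. For $u\in Y_S$ and $v\in Y_T$ we have $\|u+v\|^2\ge(1-q^{2m})\|u\|^2$, and symmetrically. So both projections have norm at most $(1-q^{2m})^{-1/2}$. The operator $O=\Pi_S^\dagger\Pi_T$ thus satisfies, for all such $u,v$,
$$
\langle u|O|v\rangle=\langle u|v\rangle,\qquad \langle u|O^\dagger|v\rangle=0,\qquad \|O\|\le\frac{q^m}{1-q^{2m}}. \tag{12}
$$

### 5.2 Cancelling the overlap

The second alternative in (2) also fails. By linear duality, there is an operator $X$ on $\mathcal H_{\rm in}$ such that
$$
\mathrm{Tr}\,X=1,\qquad \mathrm{Tr}(k^\dagger k'X)=0\quad\text{for }k\in K_S,\ k'\in K_T .
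$$
Put $d=\dim\mathcal H_{\rm in}$ and $X_0=X-\mathbb I/d$. For operators $\rho$ on $\mathcal X$ define
$$
\Lambda(\rho)=\mathrm{Tr}(\rho)\,\frac{\mathbb I}d+\mathrm{Tr}(O\rho)\,X_0+\mathrm{Tr}(O^\dagger\rho)\,X_0^\dagger .
$$
This map preserves the trace. Its Choi matrix is Hermitian and bounded below by $1/d-2\|O\|\|X_0\|$. By (12), we can choose $m$ so that this number is positive. Then $\Lambda$ is a channel whose Choi matrix has full rank, so its Kraus operators span all linear maps $\mathcal X\to\mathcal H_{\rm in}$. Again by (12),
$$
\Lambda(|v\rangle\langle u|)=\langle u|v\rangle X\qquad\text{for }u\in Y_S,\ v\in Y_T. \tag{13}
$$

Apply a Stinespring isometry $J:\mathcal X\to\mathcal H_{\rm in}\otimes\mathcal R$ of $\Lambda$. Keep $\mathcal R$, and send $\mathcal H_{\rm in}$ as the last probe. The output support is
$$
V_\alpha=\Theta(K_\alpha\otimes Y_\alpha),\qquad\text{where}\quad\Theta(k\otimes u)=(k\otimes\mathbb I)Ju .
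$$

The linear map $\Theta$ is injective on $L(\mathcal H_{\rm in},\mathcal H)\otimes\mathcal X$. Suppose indeed that it annihilates $\sum_ik_i\otimes u_i$, with the $u_i$ orthonormal. Then $\sum_ik_iAu_i=0$ for every Kraus operator $A$ of $\Lambda$, hence for every linear map $A$. Taking $A=|e\rangle\langle u_i|$ gives $k_ie=0$ for all $e$, so every $k_i$ vanishes.

Injectivity and (11) give $V_S=\Theta(K_S\otimes Y_S)$ and $V_T=\Theta(K_T\otimes Y_T)$. For $k\in K_S$, $k'\in K_T$, $u\in Y_S$ and $v\in Y_T$, equation (13) yields
$$
\langle\Theta(k\otimes u)|\Theta(k'\otimes v)\rangle=\mathrm{Tr}\big[k^\dagger k'\Lambda(|v\rangle\langle u|)\big]=\langle u|v\rangle\,\mathrm{Tr}(k^\dagger k'X)=0 .
$$
Thus $V_S\perp V_T$, and Theorem 2 is proved.

## 6 Degeneracy and the exact meter states

We now finish the proof of Theorem 1. Assume (A), (B) and (C).

Let $\mathcal D$ be the set of families of states $(\tau_\alpha)$ such that $\mathrm{supp}\,\tau_\alpha\subset W_\alpha$, and $\tau_\alpha=\tau_\beta$ whenever $\Phi_\alpha=\Phi_\beta$. By (A), $\mathcal D$ is a product of state spaces, one for each class of identical channels, and it contains $(\sigma_\alpha)$. Since $\sigma_\alpha$ has full rank on $W_\alpha$, this family lies in the relative interior of $\mathcal D$.

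Let $\mathcal D_0$ be the set of realizable members of $\mathcal D$. It is convex, because the apparatus can choose between two protocols at random. A convex set in finite dimension has the same relative interior as its closure [14, Theorem 6.3]. It is therefore enough to show that $\mathcal D_0$ is dense in $\mathcal D$.

Fix $(\tau_\alpha)\in\mathcal D$. Maximally entangled probes produce the Choi states $\rho_\alpha$ of the channels. Their supports satisfy $V_\alpha\subset V_\beta$ exactly when $K_\alpha\subset K_\beta$. Consider the following protocol.

1. Perform tomography on $m$ Choi states, and select an index $a$ for which $\rho_a$ is nearest to the estimate.
2. For each $\beta$ with $V_a\not\subset V_\beta$, measure the projector onto $V_\beta$ on $m$ further Choi states.
3. If each such $\beta$ gave at least one outcome in $V_\beta^\perp$, prepare $\tau_a$. Otherwise run the protocol of Theorem 2 on new probes.

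Let $\alpha$ be the true pointer state. An outcome in $V_\alpha^\perp$ never occurs. So $\tau_a$ can be prepared only if $V_a\subset V_\alpha$, and then (B) gives $\mathrm{supp}\,\tau_a\subset W_\alpha$. The other branch also ends in $W_\alpha$. Hence the realized family belongs to $\mathcal D_0$ for every $m$.

As $m\to\infty$, the probability that $\Phi_a=\Phi_\alpha$ tends to one. On this event, each test in step 2 has a fixed positive probability of giving $V_\beta^\perp$. So $\tau_\alpha$ is prepared with probability tending to one. This proves density, and Theorem 1.

In particular, consider prescribed outcome probabilities $p(x|\alpha)$ whose diagonal meter states satisfy (A) and (B). They can be realized exactly if and only if, for every linked pair $S,T$, some outcome has positive probability under all $\alpha\in S\cup T$.

## 7 Continuous families and the diffusive limit

### 7.1 Algebraic families of probe states

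The criterion extends to pure probes which also depend on unknown continuous parameters. Suppose that, in sector $\alpha$, all probes leave in the same unknown unit vector $\psi\in C_\alpha$. Here $C_\alpha\subset\mathcal H$ is the zero set of a homogeneous polynomial ideal $I_\alpha$. We claim that finitely many probes can force the meter into $W_\alpha$, for all $\alpha$ and all such $\psi$, if and only if
$$
W_S\perp W_T\quad\Longrightarrow\quad \bigcap_{\alpha\in S}C_\alpha\ \perp\ \bigcap_{\beta\in T}C_\beta .
$$

Necessity holds because isometries preserve scalar products. For sufficiency, group the probes in blocks of $m$ and put $V_\alpha=\mathrm{span}\{\psi^{\otimes m}:\psi\in C_\alpha\}$. A form of degree $m$ is a linear functional on the symmetric subspace of $\mathcal H^{\otimes m}$. It vanishes on $V_S$ if it belongs to $\sum_{\alpha\in S}I_\alpha$.

Let $W_S\perp W_T$. Consider the ideal generated by the $I_\alpha$, $\alpha\in S$, with conjugated coefficients and in variables $z$, together with the $I_\beta$, $\beta\in T$, in variables $w$. By hypothesis, $\sum_iz_iw_i$ vanishes on its zero set. By Hilbert's Nullstellensatz, $(\sum_iz_iw_i)^m$ belongs to this ideal for all large $m$. Taking the part of bidegree $(m,m)$, we get
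$$
\langle\psi|\psi'\rangle^m=\sum_j\overline{f_j(\psi)}\,g_j(\psi').
$$
Here $f_j,g_j$ are forms of degree $m$, and for each $j$ either $f_j\in\sum_{\alpha\in S}I_\alpha$ or $g_j\in\sum_{\beta\in T}I_\beta$. This identity extends sesquilinearly to the symmetric subspace, and shows that $V_S\perp V_T$. There are finitely many pairs $S,T$, so Theorem 3 applies to the blocks when $m$ is large.

### 7.2 Collapse time in the diffusive limit

For noiseless fixed probes, exact collapse survives the continuous-time limit of [1]. Here a familiar Gram matrix argument (compare [10, 12]) gives an explicit time.

Let $G$ be the Gram matrix of the outgoing vectors $\psi_\alpha^{\otimes n}$. Suppose that $\sum_{\beta\ne\alpha}|G_{\alpha\beta}|\le1$ for all $\alpha$. Then $G$ is a sum of positive matrices $G_x$, each supported on a pair $x$ of indices. Choose vectors $\xi_{x,\alpha}$ with Gram matrix $G_x$. The map $\psi_\alpha^{\otimes n}\mapsto\sum_x|x\rangle\otimes\xi_{x,\alpha}$ extends to an isometry, and achieves exact collapse onto pairs.

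In the diffusive scaling, $n=\lfloor t/\delta\rfloor$ and, up to phases,
$$
\psi_\alpha=e^{-i(\delta H_p+\sqrt\delta H_\alpha)}\Psi,\qquad \langle\Psi|H_\alpha|\Psi\rangle=0 .
$$
As $\delta\to0$, $|G_{\alpha\beta}|$ tends to $\exp(-t\|(H_\alpha-H_\beta)\Psi\|^2/2)$. The convergence times of [1] are defined by
$$
\frac2{\tau_{\alpha\beta}}=\sum_i|\langle i|\Psi\rangle|^2\Big(2\,\mathrm{Im}\frac{\langle i|H_\alpha-H_\beta|\Psi\rangle}{\langle i|\Psi\rangle}\Big)^2,
$$
and the right-hand side is at most $4\|(H_\alpha-H_\beta)\Psi\|^2$. The limit of $|G_{\alpha\beta}|$ is thus at most $e^{-t/(4\tau_{\alpha\beta})}$. Assume that $\tau=\max_{\alpha\ne\beta}\tau_{\alpha\beta}$ is finite. At any time
$$
t>4\tau\ln(M-1),
$$
and for all small enough $\delta$, a joint reading of the probes leaves at most two pointer states with certainty.

## A Details on persistence

Fix $S\neq\emptyset$ and put $D_0=\mathcal H_{\rm in}$. Let $D_{j+1}\subset D_j$ be the common kernel of the operators in $K_S(D_j)$. After at most $\dim\mathcal H_{\rm in}$ steps the sequence stabilizes at a subspace $D_*$, and $K_S(D_*)=0$.

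Suppose that $K_S(D)=0$ and $D\subset D_j$. The restriction to $D$ of an element of $K_S(D_j)$ lies in $K_S(D)$, so it vanishes. Hence $D\subset D_{j+1}$, and by induction $D\subset D_*$. Therefore $S$ is persistent if and only if $D_*=0$.

## B Lower bounds for fixed probes

Suppose that (3) fails for non-empty sets $S,T$. Choose unit vectors $u\in V_S$ and $v\in V_T$ with $\langle u|v\rangle\neq0$. Let $r$ be the smallest non-zero eigenvalue of the $\rho_\alpha$. Consider a protocol on $n$ probes, with Stinespring isometry $J$, whose meter leaves $W_\alpha$ with probability at most $\varepsilon$ for each $\alpha$.

For $\alpha\in S$ we have $\rho_\alpha^{\otimes n}\ge r^n(|u\rangle\langle u|)^{\otimes n}$. The projector onto $W_S^\perp$ is bounded by a constant times the sum of the projectors onto $W_\alpha^\perp$, $\alpha\in S$. So $Ju^{\otimes n}$ lies within distance $(C\varepsilon r^{-n})^{1/2}$ of $W_S\otimes\mathcal R$, with $C$ independent of $n$. The same holds for $v$ and $T$. Since $W_S\perp W_T$, we get $|\langle u|v\rangle|^n\le2(C\varepsilon r^{-n})^{1/2}$, that is,
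$$
\varepsilon\ge\frac{(r\,|\langle u|v\rangle|^2)^n}{4C}.
$$
For fixed probes, then, collapse is either exact after finitely many steps or at best exponential.

Finally, take three real unit vectors at angles $0,\theta,2\theta$, with $\theta$ small. Then $\gamma$ can be taken of order $\theta^2$. Consider a measurement on $n$ probes whose outcome $j$ excludes the $j$-th state with certainty. The tensor power of each outer state is at trace distance at most $\sqrt n\,\theta$ from that of the middle state. On the middle state, the three outcome probabilities therefore sum to at most $2\sqrt n\,\theta$. Hence $n\ge1/(4\theta^2)$, and the factor $1/\gamma$ in Theorem 3 is needed. We do not know the optimal dependence on $M$.
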